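\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title[The maximum number of quotient singularities]{The maximum number of quotient singularities on a surface: the general type case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J17; Secondary 14J29}

\keywords{Quotient singularity, surface of general type, orbifold Bogomolov-Miyaoka-Yau inequality, even set of nodes}

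\begin{abstract}
By the orbifold Bogomolov-Miyaoka-Yau inequality, a projective surface $S$ with quotient singularities and pseudo-effective canonical divisor has at most $2e$ singular points, where $e$ is its topological Euler number. This bound is optimal in Kodaira dimensions $0$ and $1$.

We find the optimal bound in the remaining case: if $K_S$ is big, then $S$ has at most $2e-2$ singular points, and this number is attained for every $e\ge 3$. The case of $\Q$-homology projective planes is a theorem of Hwang and Keum. We also show that if $K_S$ is nef and big, then $S$ has at most $\frac{13}{7}e+4$ singular points.
\end{abstract}

\maketitle

\section{Introduction}

A normal projective surface $S$ with quotient singularities is said to be \emph{of general type} if its canonical divisor $K_S$ is big. Its minimal resolution need not be of general type, and may even be rational. We write $n(S)$ for the number of singular points of $S$ and $e(S)$ for its topological Euler number.

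When $K_S$ is not pseudo-effective, $e(S)$ gives no bound for $n(S)$: there are ruled surfaces with $e(S)=4$ and arbitrarily many nodes \cite{DMP}. When $K_S$ is pseudo-effective, Miyaoka's orbifold inequality \cite{Miy}, applied to a minimal model, gives
\begin{equation}\label{miyaoka}
n(S)\le 2e(S),
\end{equation}
and the inequality is strict if $K_S$ is big (Lemma \ref{reduction}). In Kodaira dimensions $0$ and $1$ the bound \eqref{miyaoka} is attained for every $e(S)\ge 0$ (Example \ref{examples}). This leaves the following question.

\begin{problem}\label{problem}
{\it What is the maximum number of singular points on a surface of general type with quotient singularities and given Euler number?}
\end{problem}

The answer is known for \emph{$\Q$-homology projective planes}, the surfaces with the Betti numbers of $\PP^2$. They have $e(S)=3$.

\begin{theorem}[\cite{HK1}]\label{HK}
A $\Q$-homology projective plane with quotient singularities and nef canonical divisor has at most $4$ singular points, unless its singularities are $3A_1+2A_3$ and its minimal resolution is an Enriques surface.
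\end{theorem}

For $e(S)=4$ the problem is not trivial even if all singular points are nodes. In his study of surfaces with many nodes, Keum \cite{K10} left open whether a numerical Godeaux surface can contain $7$ disjoint $(-2)$-curves, and Chen and Shin \cite{CS} have recently shown that it cannot. To our knowledge, Problem \ref{problem} has not been solved for any $e(S)\ge 4$.

We solve it for all $e(S)\ge 3$, with no assumption on the types of the singular points or on the geometric genus and irregularity of $S$.

\begin{theorem}\label{main}
Let $S$ be a normal projective surface with quotient singularities such that $K_S$ is big. Then
$$n(S)\le 2e(S)-2.$$
For every integer $e\ge 3$, equality holds for some such surface with $e(S)=e$.
\end{theorem}

In particular $n(S)\le 2b_2(S)+2$, and this is optimal for every value of $b_2(S)$. The same inequality was proved for surfaces with $-K_S$ ample by Belousov \cite{Bel} when $b_2(S)=1$, and by Liu and Xie \cite{LX} in general.

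For $e=3$ and $e=4$ the maximum is attained by surfaces with $K_S$ ample. Our examples for larger $e$ are not minimal. This cannot be avoided once $e\ge 43$, because for minimal surfaces of general type even the coefficient $2$ in \eqref{miyaoka} can be lowered.

\begin{theorem}\label{slope}
Let $S$ be a normal projective surface with quotient singularities such that $K_S$ is nef and big. Then
$$n(S)\le \frac{13}{7}\,e(S)+4.$$
\end{theorem}

We do not claim that the coefficient $\frac{13}{7}$ is optimal.

The proof of Theorem \ref{main} combines the orbifold Bogomolov-Miyaoka-Yau inequality with the determinant and the primitive closure of the lattice of exceptional curves, a technique used for $\Q$-homology projective planes in \cite{HK1}, \cite{HK2}. There the orthogonal complement of this lattice has rank one, so its determinant is controlled by $K_S^2$. For larger $b_2(S)$ we compare $S$ with a double cover instead. We show that a minimal counterexample has a double cover with the same second Betti number, and that this forces the determinant to be a square. The double cover comes from the binary code of the nodes, introduced by Beauville \cite{Bea} and used in \cite{DMP} and \cite{CS}. The proof does not rely on Theorem \ref{HK} or on the result of \cite{CS}.

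\medskip
All varieties are defined over $\C$. For standard facts on smooth surfaces we refer to \cite{BHPV}.

\section{Surfaces with quotient singularities and their covers}

\subsection{} In this section $S$ is a normal projective surface with quotient singularities, and $f:S'\to S$ is its minimal resolution. The minimal resolution of another surface $T$ is likewise denoted by $T'$. Each singular point $p$ is analytically isomorphic to $\C^2/G_p$ for a finite group $G_p\subset GL(2,\C)$ without quasi-reflections. It is a \emph{node} if $|G_p|=2$.

Quotient singularities are rational, so $S$ and $S'$ have the same invariants $p_g$, $q$ and $\chi=1-q+p_g$. We have
$$e(S)=2-4q(S)+b_2(S).$$
Write
$$K_{S'}=f^*K_S-\D,\qquad \D=\sum_p\D_p,$$
where $\D_p$ is an effective $\Q$-divisor supported on $f^{-1}(p)$. Let $l_p$ be the number of components of $f^{-1}(p)$, and put
$$\delta_p:=-\D_p^2-l_p.$$
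Noether's formula for $S'$ then reads
\begin{equation}\label{noether}
12\chi(S)=K_S^2+e(S)-\sum_p\delta_p.
\end{equation}
In particular $K_S^2\equiv\sum\delta_p \pmod{\Z}$.

Suppose that $p$ is cyclic of type $\frac1m(1,a)$ with $0<a<m$. Let $-b_1,\dots,-b_l$ be the self-intersection numbers of the components of $f^{-1}(p)$, and let $a'$ be the inverse of $a$ modulo $m$, with $0<a'<m$. The standard formula for $\D_p^2$ (see \cite{LW}, \cite{HK1}) gives
\begin{equation}\label{delta}
\delta_p=\sum_{i=1}^l(b_i-3)-2+\frac{a+a'+2}{m}.
\end{equation}
Table \ref{small} lists all quotient singularities with $|G_p|\le5$.

\begin{table}[ht]
\caption{}\label{small}
\renewcommand\arraystretch{1.5}
\small
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|}
\hline
p&\frac12(1,1)&\frac13(1,1)&\frac13(1,2)&\frac14(1,1)&\frac14(1,3)&\frac15(1,1)&\frac15(1,2)&\frac15(1,4)\\
\hline
b_i&2&3&2,2&4&2,2,2&5&3,2&2,2,2,2\\
\hline
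\delta_p&-1&-\frac23&-2&0&-3&\frac45&-\frac85&-4\\
\hline
\end{array}
\]
\end{table}

The next lemma amounts to three classical evaluations of Dedekind sums.

\begin{lemma}\label{dedekind}
Let $p$ be of type $\frac1m(1,a)$, where $a+a'\equiv j-2 \pmod m$ for some $j\in\{1,2,3\}$. Then $\delta_p=-j(1-\frac1m)$.
\end{lemma}

\begin{proof}
Write $\delta(a)$ for $\delta_p$, so that $\delta(a)=\delta(a')$. Let $\Z_m$ act on $\PP^1\times\PP^1$ by $(x,y)\mapsto(\zeta x,\zeta^ay)$, where $\zeta$ is a primitive $m$-th root of unity. The quotient has $\chi=1$, $K^2=8/m$ and $e=4$. It has two singular points of type $\frac1m(1,a)$ and two of type $\frac1m(1,-a)$. By \eqref{noether},
\begin{equation}\label{dual}
\delta(a)+\delta(-a)=-4\Big(1-\frac1m\Big).
\end{equation}
If $j=2$, then $a'\equiv-a$ and the assertion follows.

If $j=3$, then $1-a\equiv a'$ and $-a^2\equiv a'$. Let $\Z_m$ act on $\PP^2$ with weights $(0,1,a)$. The action is free outside the three coordinate points, where the weights are $(1,a)$, $(-1,-a')$ and $(-a,a')$. Multiplying the last two pairs by the units $-1$ and $a$ gives $(1,a')$ and $(a',1)$. So all three singular points of the quotient are isomorphic to $p$, and \eqref{noether} gives $12=9/m+3-3\delta(a)$, as required.

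If $j=1$, apply the case $j=3$ to $-a$ and use \eqref{dual}.
\end{proof}

The orbifold Euler number of $S$ is
$$e_{orb}(S):=e(S)-\sum_p\Big(1-\frac1{|G_p|}\Big).$$

\begin{theorem}[\cite{Miy}, \cite{KNS}, \cite{Meg}]\label{bmy}
If $K_S$ is nef, then $K_S^2\le 3e_{orb}(S)$.
\end{theorem}

\subsection{} We also need lower bounds for $K_S^2$. The inequality $K_S^2\ge(p_g-1)^2/(p_g+1)$ for $p_g\ge2$ is due to Tsunoda and Zhang \cite{TZ} (see also \cite{Liu}). We include a proof, since we will use the curves that appear in it.

\begin{lemma}\label{volume}
Assume that $K_S$ is nef and big.
\begin{enumerate}
\item If $S'$ is of general type, then $K_S^2\ge\max\{1,2p_g-4\}$.
\item If $S'$ is not of general type, then $q=0$. Hence $\chi(S)\ge1$ in all cases.
\item If $S'$ is not of general type and $p_g\ge2$, then $S'$ has Kodaira dimension $1$ and is elliptic over $\PP^1$. Let $F$ be a general fibre, and let $h$ be the sum of the numbers $FE$ over all $f$-exceptional curves $E$. Then
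$$h\ge1,\qquad K_S^2\ge h\,\frac{(p_g-1)^2}{p_g+1},$$
and every horizontal $f$-exceptional curve $E$ satisfies
$$-E^2\ge 2+(p_g-1)FE.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be a minimal model of the smooth surface $S'$.

(1) As $\D$ is effective, $K_S^2=\mathrm{vol}(K_{S'}+\D)\ge \mathrm{vol}(K_{S'})=K_X^2$. Now apply Noether's inequality to $X$.

(2) Suppose that $q>0$. It is enough to find a nonzero effective nef divisor $H$ on $S'$ with $K_{S'}H\le0$ and with $HE=0$ for every rational curve $E$. Indeed, then $(f^*K_S)H\le0$, which is impossible because $f^*K_S$ is big.

If $X$ is ruled, take a fibre of the ruling. If $\kappa(X)=0$, then $X$ is abelian or bielliptic and contains no rational curve, and we take the pull-back of an ample curve. If $\kappa(X)=1$, take a fibre of the elliptic fibration $X\to B$. Here we must check that no rational curve dominates $B$. If one does, with degree $d$, then $B\cong\PP^1$, and $q>0$ forces $\chi=0$. By the canonical bundle formula the multiplicities $m_i$ of the multiple fibres satisfy $\sum(1-1/m_i)>2$. Hurwitz's formula gives $2d-2\ge d\sum(1-1/m_i)$, a contradiction.

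(3) The first assertion follows from (2) and the classification of surfaces. By the canonical bundle formula,
$$K_{S'}\sim(p_g-1)F+Z$$
with $Z$ effective and vertical. Since $\D F=(f^*K_S)F>0$, we have $h\ge1$. Let $E$ be a horizontal exceptional curve, let $b=-E^2$, and let $c$ be the coefficient of $E$ in $\D$. Then
$$b-2=K_{S'}E\ge(p_g-1)FE.$$
Moreover $2-b=\D E\ge-cb$, so $c\ge1-2/b\ge(p_g-1)/(p_g+1)$. Therefore
$$K_S^2=(f^*K_S)K_{S'}\ge(p_g-1)\D F\ge h\,\frac{(p_g-1)^2}{p_g+1}.$$
\end{proof}

\subsection{} By a \emph{cover} of $S$ we mean a finite surjective morphism $\pi:T\to S$ from an irreducible normal surface which is \'etale over the smooth locus $S^0$. Then $T$ has quotient singularities, and the local group at a point over $p$ is a subgroup of $G_p$. We have $K_T=\pi^*K_S$, and both $K^2$ and $e_{orb}$ are multiplied by $\deg\pi$.

We call a cover \emph{nodal} if it is \'etale outside the nodes of $S$; \'etale covers are allowed. Let $T\to S$ be a nodal Galois cover of degree $d$, branched at exactly $\nu$ nodes. Over each of these lie $d/2$ smooth points. Hence $e(T)=d(e(S)-\nu/2)$, and the sum of the invariants $\delta$ on $T$ is $d(\sum\delta_p+\nu)$. By \eqref{noether},
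\begin{equation}\label{chicover}
\chi(T)=d\Big(\chi(S)-\frac\nu8\Big).
\end{equation}

Let $\Lambda$ be the unimodular lattice $H^2(S',\Z)/(\text{torsion})$. Let $R_p\subset\Lambda$ be spanned by the components of $f^{-1}(p)$, put $R=R_S=\bigoplus R_p$, and let $\bar R$ be the primitive closure of $R$ in $\Lambda$. For a nondegenerate lattice $L$ write $\disc(L)=L^*/L$. Then
$$\bar R/R\subset\disc(R)=\bigoplus_p\disc(R_p).$$
The group $\disc(R_p)$ is the analytic local class group at $p$. It is isomorphic to the abelianization of $G_p$, and is generated by at most two elements \cite{Bri}. Finally, $f^*$ identifies the quadratic space $H^2(S,\Q)$ with $R^\perp\otimes\Q$.

\begin{lemma}\label{kummer}
Let $V$ be a subgroup of $\bar R/R$. Then $S$ has an abelian cover whose character group surjects onto $V$, and which is branched exactly at those $p$ for which the projection $V\to\disc(R_p)$ is nonzero.
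\end{lemma}

\begin{proof}
By the Lefschetz theorem on $(1,1)$-classes, each element of $\bar R$ is the class of a line bundle $L$ on $S'$. Some positive multiple of $L$ lies in $R+\Pic^0(S')$. As $\Pic^0(S')$ is divisible, we may choose $L$ so that this multiple lies in $R$. So the torsion subgroup of
$$\Cl(S)=\Pic(S^0)=\Pic(S')/R$$
maps onto $\bar R/R$. Choose a finite subgroup $A\subset\Cl(S)$ with image $V$. The invertible functions on $S^0$ are constant, so by Kummer theory $A$ is the character group of a connected \'etale abelian cover of $S^0$. Let $T$ be the normalization of $S$ in it. Then $T\to S$ is \'etale over $p$ if and only if $A$ maps to zero in the local class group $\disc(R_p)$.
\end{proof}

Let $N_1,\dots,N_t\subset S'$ be the curves over the nodes of $S$. The \emph{code} of $S$ is
$$V_S:=\Big\{x\in\F_2^t\ :\ \sum x_iN_i\in2\Lambda\Big\}.$$
We regard it as a subgroup of $\bar R/R$ by sending $x$ to $\frac12\sum x_iN_i$. Let $\nu$ be the number of indices $i$ such that $x_i\ne0$ for some $x\in V_S$. Put $u_p=\dim_{\F_2}(\disc(R_p)\otimes\F_2)$, and let $u$ be the sum of the $u_p$ over the singular points other than nodes.

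\begin{lemma}\label{code}
With this notation, the following hold.
\begin{enumerate}
\item $t-b_2(S)-u\le2\dim V_S\le\nu$.
\item For each $r\le\dim V_S$, there is a nodal cover of $S$ with group $(\Z_2)^r$.
\item If $K_S$ is nef and big, then $\nu\le8\chi(S)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $R''$ be the sum of the $R_p$ over the singular points other than nodes, and let $l$ be its rank. The bilinear form on $R''/2R''$ has rank $l-u$, so it is nondegenerate on some subspace $W$ of that dimension. This subspace embeds in $\Lambda/2\Lambda$, and its orthogonal complement $W^\perp$ there is nondegenerate of dimension $b_2(S)+t+u$. The classes of the $N_i$ span a totally isotropic subspace of $W^\perp$ of dimension $t-\dim V_S$. This gives the first inequality.

For $x,y\in V_S$, the product of $\frac12\sum x_iN_i$ and $\frac12\sum y_iN_i$ is an integer, so $\sum x_iy_i=0$ in $\F_2$. Thus $V_S$ is a self-orthogonal subspace of $\F_2^\nu$, which gives the second inequality.

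(2), (3) Lemma \ref{kummer} applied to $V_S$ gives a nodal abelian cover $T\to S$ branched at exactly $\nu$ nodes. Its group has $(\Z_2)^r$ as a quotient, which proves (2). If $K_S$ is nef and big, then so is $K_T$, and $\chi(T)\ge1$ by Lemma \ref{volume}(2). Now (3) follows from \eqref{chicover}.
\end{proof}

The following obstruction is the main tool in the proof of Theorem \ref{main}.

\begin{lemma}\label{square}
Let $\pi:T\to S$ be a nodal double cover. Assume that $b_2(T)=b_2(S)$ and that this number is even.
\begin{enumerate}
\item $|\det(R_S)|$ is a square.
\item Let $p\in S$ be a singular point other than a node, and let $\ell$ be a prime dividing $\det(R_p)$. Then $T$ has a cyclic cover of degree $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\iota$ be the covering involution. Its fixed points are smooth, so it interchanges the singular points of $T$ in pairs. In particular $|\det(R_T)|$ is a square.

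(1) The map $\pi^*:H^2(S,\Q)\to H^2(T,\Q)$ is injective, hence bijective, and it multiplies the intersection form by $2$. The dimension is even, so the two forms have the same determinant modulo squares. By unimodularity these determinants are, up to sign and squares, $\det(R_S)$ and $\det(R_T)$.

(2) Since $\pi^*$ is bijective, $\iota$ acts trivially on $R_T^\perp$. Unimodularity gives an equivariant isomorphism $\disc(\bar R_T)\cong\disc(R_T^\perp)$, so $\iota$ acts trivially on $\disc(\bar R_T)$. But it does not act trivially on the $\ell$-part of $\disc(R_T)$, as it interchanges the summands belonging to the two points over $p$. Hence $\ell$ divides the order of $\bar R_T/R_T$, and Lemma \ref{kummer} applies.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with the passage to a minimal model, following Liu and Xie \cite[Lemma 3.2]{LX}.

\begin{lemma}\label{reduction}
Let $S$ be a normal projective surface with quotient singularities such that $K_S$ is pseudo-effective, and let $S_{\min}$ be its minimal model. Then
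$$2e(S)-n(S)\ge2e(S_{\min})-n(S_{\min})\ge0.$$
The last inequality is strict if $K_S$ is big.
\end{lemma}

\begin{proof}
A step $S\to\bar S$ of the minimal model program \cite{KM} contracts an irreducible curve $C$ with $K_SC<0$ and $C^2<0$ to a point $x$, and $\bar S$ again has quotient singularities. The number $b_2$ drops by one and $q$ is unchanged, so $e(\bar S)=e(S)-1$.

The strict transform $C'\subset S'$ satisfies $K_{S'}C'\le K_SC<0$ and $C'^2<0$, so it is a $(-1)$-curve. Contracting it gives another resolution of $\bar S$. On any resolution of a smooth point or a quotient singularity, the exceptional divisor has simple normal crossings. So $C'$ meets at most two other curves over $x$. Hence $C$ contains at most two singular points, and $n(S)\le n(\bar S)+2$. This proves the first inequality.

For the second, Theorem \ref{bmy} gives
$$2e(S_{\min})-n(S_{\min})\ge2e_{orb}(S_{\min})\ge\tfrac23K_{S_{\min}}^2,$$
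and $K^2_{S_{\min}}$ is non-negative, and positive if $K_S$ is big.
\end{proof}

It remains to exclude surfaces with $K_S$ nef and big and $n(S)=2e(S)-1$. We first determine their singularities.

\begin{lemma}\label{types}
Assume that $K_S$ is nef and big and that $n(S)=2e-1$, where $e=e(S)$. Then $S$ is of one of the following types.
\begin{itemize}
\item[$({\rm I}_m)$] $S$ has $2e-2$ nodes and one further singular point $p$, of type $\frac1m(1,a)$ with $m\ge2$ and $a^2\equiv-1\pmod m$. Here $e_{orb}(S)=\frac1m$ and $K_S^2=\frac2m$.
\item[$({\rm II})$] $S$ has $2e-3$ nodes, one point of type $\frac13(1,1)$ and one of type $\frac13(1,2)$. Here $e_{orb}(S)=\frac16$ and $K_S^2=\frac13$.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem \ref{bmy},
$$0<\frac13K_S^2\le e_{orb}(S)=\frac12-\sum_p\Big(\frac12-\frac1{|G_p|}\Big).$$
So at most two singular points are not nodes.

Suppose that there are two. Their orders are $(3,3)$, $(3,4)$ or $(3,5)$, and $K_S^2$ is at most $\frac12$, $\frac14$ or $\frac1{10}$, respectively. We use the congruence $K_S^2\equiv\sum\delta_p\pmod\Z$ and Table \ref{small}. For $(3,4)$ it gives $K_S^2\in\frac13\Z$, which is impossible. For $(3,5)$ the fractional part of $K_S^2$ is one of $0,\frac2{15},\frac13,\frac25,\frac{11}{15},\frac45$, which is also impossible. For $(3,3)$ we get $K_S^2=\frac13$, and exactly one of the two points is of type $\frac13(1,1)$. This is type (II).

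Otherwise $S$ has $2e-2$ nodes and one further singular point $p$, which may itself be a node. Put $m=|G_p|$, so that $e_{orb}(S)=1/m$. Let $H=G_p\cap SL(2,\C)$. The divisor $\frac m{|H|}K_S$ is Cartier, so $\frac m{|H|}K_S^2$ is a positive integer. As $K_S^2\le3/m$, we obtain
$$|H|\le3,\qquad K_S^2=\frac jm\quad\text{with } j\in\{1,2,3\}.$$

We claim that $G_p$ is cyclic. If $|H|\le2$, then $H$ is central and $G_p/H$ is cyclic, so $G_p$ is abelian. If $|H|=3$, then $G_p$ permutes the two eigenlines of $H$. An element interchanging them has even order. But the only involution of $\C^2$ which is not a quasi-reflection is $-1$, and $-1\notin H$, so $G_p$ has no element of even order. In either case $G_p$ is diagonalizable. Having no quasi-reflections, it is cyclic.

Let $p$ be of type $\frac1m(1,a)$. By \eqref{delta} and the congruence $K_S^2\equiv\delta_p\pmod\Z$, we have $a+a'\equiv j-2\pmod m$. Lemma \ref{dedekind} and \eqref{noether} now give
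$$12\chi(S)=\frac jm+e+(2e-2)+j\Big(1-\frac1m\Big)=3e+j-2.$$
Reducing modulo $3$, we find $j=2$. Thus $a'\equiv-a\pmod m$, and $S$ is of type $({\rm I}_m)$.
\end{proof}

We postpone the proof of the next statement to Section 4. Its special case $m=2$, $e=4$ is the non-existence theorem of Chen and Shin \cite{CS}.

\begin{proposition}\label{exclude}
There is no surface of type $({\rm I}_m)$ or $({\rm II})$ with $K_S$ nef and big.
\end{proposition}

Lemmas \ref{reduction} and \ref{types} and Proposition \ref{exclude} give the inequality of Theorem \ref{main}. The following examples show that it is optimal.

\begin{example}\label{examples}
Let $g:\tilde S\to S$ be the weighted blow-up with weights $(2,3)$ at a smooth point. The exceptional curve $E$ contains two singular points, of orders $2$ and $3$, and $K_{\tilde S}=g^*K_S+4E$. Thus $e$ increases by $1$, $n$ increases by $2$, and the Kodaira dimension of the canonical divisor is unchanged.

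(1) There is a fake projective plane with an automorphism group of order $21$, and the quotient by this group has ample canonical divisor, $e=3$ and $n=4$ (\cite{K06}, \cite{K08}). After $e-3$ weighted blow-ups we get a surface of general type with Euler number $e$ and $2e-2$ singular points.

(2) There are fake quadrics on which $(\Z_2)^2$ acts with isolated fixed points \cite{DR}. The quotients have ample canonical divisor, $e=4$ and $6$ nodes.

(3) Start with the product of an elliptic curve and a curve of positive genus. After $e$ weighted blow-ups we get a surface of Kodaira dimension $0$ or $1$ with Euler number $e$ and $2e$ singular points.
\end{example}

By Example \ref{examples}(1), Theorem \ref{main} is now reduced to Proposition \ref{exclude}.

\section{Proof of Proposition \ref{exclude}}

Suppose that $S$ is of type $({\rm I}_m)$ or (II), with $K_S$ nef and big. Then every cover of $S$ has nef and big canonical divisor, so Lemma \ref{volume} applies to it. In type $({\rm I}_m)$, $-1$ is a square modulo $m$. Hence $4\nmid m$, and every odd prime divisor of $m$ is congruent to $1$ modulo $4$. In particular $m=2$, $m=5$ or $m\ge10$.

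\begin{lemma}\label{balanced}
Let $T$ be any cover of $S$ if $S$ is of type $({\rm I}_m)$, and a nodal cover of $S$ if $S$ is of type $({\rm II})$. Then
$$e(T)=4\chi(T),\qquad b_2(T)=4p_g(T)+2.$$
Moreover $q(S)=0$.
\end{lemma}

\begin{proof}
In type $({\rm I}_m)$, each singular point of $T$ is of type $\frac1k(1,c)$ with $c^2\equiv-1\pmod k$. By Lemma \ref{dedekind} it has $\delta=-2(1-\frac1k)$. In type (II), $T$ has only nodes and equally many points of types $\frac13(1,1)$ and $\frac13(1,2)$, and $-\frac23-2=-2(\frac23+\frac23)$. So in both types the invariants $\delta$ on $T$ add up to $-2(e(T)-e_{orb}(T))$. Also $K_T^2=2e_{orb}(T)$, because this holds for $S$. Now \eqref{noether} gives $12\chi(T)=3e(T)$. The formula for $b_2(T)$ follows from $e=2-4q+b_2$.

If $q(S)>0$, then $S$ has \'etale covers of arbitrarily large degree $d$, all irregular. By Lemma \ref{volume}(1) and (2), $dK_S^2\ge2d\chi(S)-6$. Hence $K_S^2\ge2\chi(S)\ge2$, whereas $K_S^2\le1$.
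\end{proof}

Write $\chi=\chi(S)\ge1$. Then $e(S)=4\chi$ and $b_2(S)=4\chi-2$. Table \ref{data} records the numbers $t$ and $u$ of Lemma \ref{code}, the lower bound for $\dim V_S$ given by Lemma \ref{code}(1), and the determinant of $R_S$.

\begin{table}[ht]
\caption{}\label{data}
\renewcommand\arraystretch{1.5}
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
\textrm{Type}&K_S^2&t&u&\dim V_S&|\det(R_S)|\\
\hline
({\rm I}_2)&1&8\chi-1&0&\ge2\chi+1&2^{8\chi-1}\\
({\rm I}_m),\ m\ge5&2/m&8\chi-2&\le1&\ge2\chi&2^{8\chi-2}\cdot m\\
({\rm II})&1/3&8\chi-3&0&\ge2\chi&2^{8\chi-3}\cdot9\\
\hline
\end{array}
\]
\end{table}

\subsection{Step 1: a double cover}

\begin{lemma}\label{double}
There is a nodal double cover $S_1\to S$ with $p_g(S_1)=p_g(S)$.
\end{lemma}

\begin{proof}
Put $r=3$ in type $({\rm I}_2)$ and $r=2$ otherwise. By Table \ref{data} and Lemma \ref{code}(2), there is a nodal cover $T\to S$ with group $(\Z_2)^r$. Each non-trivial character $\psi$ of this group defines an intermediate nodal double cover $S_\psi\to S$, and the $\psi$-eigenspace of $H^0(T,K_T)$ has dimension $p_g(S_\psi)-p_g(S)$. So if the lemma is false, then
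$$p_g(T)\ge2^r-1.$$

In type $({\rm I}_2)$, $T$ has at worst nodes, so $T'$ is of general type. But $K_T^2=8$ and $p_g(T)\ge7$, contrary to Lemma \ref{volume}(1).

In the other types, $K_T^2=4K_S^2\le\frac85$ and $p_g(T)\ge3$. By Lemma \ref{volume}(1), $T'$ is not of general type. By Lemma \ref{volume}(3), $K_T^2\ge1$ and some exceptional curve of $T'\to T$ has self-intersection at most $-4$. The first condition leaves only the types $({\rm I}_5)$ and (II). There the singular points of $T$ are of type $\frac12(1,1)$, $\frac13(1,1)$, $\frac13(1,2)$ or $\frac15(1,2)$, and by Table \ref{small} the second condition fails.
\end{proof}

By Lemma \ref{balanced}, $b_2(S_1)=b_2(S)$, and this number is even. So $|\det(R_S)|$ is a square by Lemma \ref{square}(1). Table \ref{data} shows that $S$ is of type $({\rm I}_m)$ and that $m$ is a square. Since $4\nmid m$, the number $m$ is odd.

\subsection{Step 2: reduction to $m=25$}

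Let $\ell$ be a prime divisor of $m$. Then $\ell\ge5$ and $\ell^2\mid m$. By Lemma \ref{square}(2), there is a cyclic cover $S_2\to S_1$ of degree $\ell$. The composite $S_2\to S$ is again a cover.

\begin{lemma}\label{25}
We have $\ell=5$, $m=25$, $p_g(S_2)=2$ and $q(S_2)=0$, and $S_2'$ is not of general type. The singular points of $S_2$ are $20$ nodes and two points of type $\frac15(1,2)$.
\end{lemma}

\begin{proof}
We have
$$K_{S_1}^2=\frac4m<1,\qquad K_{S_2}^2=\frac{4\ell}m\le\frac4\ell<1.$$
By Lemma \ref{volume}, neither $S_1'$ nor $S_2'$ is of general type, both are regular, and $p_g(S_2)\le2$. Hence $\chi(S_1)=\chi$, and Lemma \ref{balanced} gives
$$e(S_1)=4\chi,\qquad e(S_2)=4\chi(S_2)\le12.$$

As $\ell$ is odd, $S_2\to S_1$ is \'etale over the nodes. So it is branched at $s$ of the two points over $p$, for some $s\le2$, and each branch point has a single preimage. Thus
$$12\ge e(S_2)=4\chi\ell-(\ell-1)s\ge2\ell+2\ge12.$$
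It follows that $\ell=5$, $\chi=1$, $s=2$ and $p_g(S_2)=2$. By Lemma \ref{volume}(3), $20/m=K_{S_2}^2\ge\frac13$. As $m$ is a square divisible by $25$, we get $m=25$.

Now $S$ has $6$ nodes, and by \eqref{chicover} the cover $S_1\to S$ is branched at $4$ of them. So $S_1$ has $4$ nodes and $S_2$ has $20$. At each of the two points of $S_2$ over $p$, the local group is the subgroup of order $5$ in $G_p$. Since $a^2\equiv-1\pmod5$, these points are of type $\frac15(1,2)\cong\frac15(1,3)$.
\end{proof}

\subsection{Step 3: the case $m=25$}

By Lemma \ref{25},
$$\chi(S_2')=3,\qquad e(S_2')=12+20+2\cdot2=36,$$
so $K_{S_2'}^2=0$. By Lemma \ref{volume}(3), $S_2'$ has Kodaira dimension $1$. It is therefore a minimal elliptic surface.

The exceptional curves of $S_2'\to S_2$ are $(-2)$-curves and $(-3)$-curves. By Lemma \ref{volume}(3), at least one of them is horizontal, and every horizontal one $E$ satisfies $-E^2\ge2+FE$. Hence one of the $(-3)$-curves is a section, and the $20$ curves over the nodes lie in fibres. These $20$ curves are pairwise disjoint and do not meet the section.

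In a singular fibre $F_0$, the components that miss the section form a Dynkin diagram. Let $\alpha(F_0)$ be the largest number of pairwise disjoint curves among them. Kodaira's list gives Table \ref{fibres}.

\begin{table}[ht]
\caption{}\label{fibres}
\renewcommand\arraystretch{1.5}
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|}
\hline
F_0&I_k&I_k^*&II&III&IV&IV^*&III^*&II^*\\
\hline
\textrm{Diagram}&A_{k-1}&D_{k+4}&\emptyset&A_1&A_2&E_6&E_7&E_8\\
\hline
\alpha(F_0)&\lfloor k/2\rfloor&\lfloor k/2\rfloor+3&0&1&1&3&4&4\\
\hline
e(F_0)&k&k+6&2&3&4&8&9&10\\
\hline
\end{array}
\]
\end{table}

In every column $\alpha(F_0)\le\frac12e(F_0)$. Summing over the singular fibres, we obtain
$$20\le\sum\alpha(F_0)\le\frac12e(S_2')=18.$$
This contradiction proves Proposition \ref{exclude}, and with it Theorem \ref{main}.

\section{Proof of Theorem \ref{slope}}

Assume that $K_S$ is nef and big, and write $n=n(S)$ and $e=e(S)$. Let $P$ be the set of singular points other than nodes. In the notation of Lemma \ref{code}, put
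$$w:=\sum_{p\in P}(1+u_p)=n-t+u.$$
Lemma \ref{code}(1) says that
\begin{equation}\label{count}
n\le b_2(S)+2\dim V_S+w.
\end{equation}
We have $u_p=0$ if $|G_p|=3$, and $u_p\le2$ always. Hence $1+u_p\le6(1-2/|G_p|)$ for all $p\in P$. By Theorem \ref{bmy},
$$4K_S^2\le12e_{orb}(S)=12e-6n-\sum_{p\in P}6\Big(1-\frac2{|G_p|}\Big),$$
and so
\begin{equation}\label{budget}
4K_S^2+w\le12e-6n.
\end{equation}

\subsection{Case 1: $K_S^2>2p_g-6$}

By Lemma \ref{code}(1) and (3), $2\dim V_S\le8\chi(S)-1$. Therefore
$$b_2(S)+2\dim V_S\le(e-2+4q)+(7-8q+8p_g)\le e+5+8p_g<e+29+4K_S^2.$$
Together with \eqref{count} and \eqref{budget} this gives $7n<13e+29$. Hence $7n\le13e+28$, as required.

\subsection{Case 2: $K_S^2\le2p_g-6$}

Here $p_g\ge4$. By Lemma \ref{volume}, $S'$ is not of general type, $q=0$, and $S'$ is elliptic over $\PP^1$ with
$$2(p_g-3)\ge K_S^2\ge h\,\frac{(p_g-1)^2}{p_g+1}>h(p_g-3).$$
So $h=1$: exactly one exceptional curve $E$ is horizontal, and it is a section. Since $-E^2\ge p_g+1$, it does not lie over a node. Thus the curves $N_i$ are vertical and disjoint from $E$.

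We claim that $\dim V_S\le2$. An elliptic surface over $\PP^1$ with a section and $\chi>0$ is simply connected. So for each $x\in V_S$, written with $x_i\in\{0,1\}$, there is a unique line bundle $L_x$ with $2L_x\sim\sum x_iN_i$. Restricting $L_x$ to the generic fibre defines a homomorphism from $V_S$ to the $2$-torsion of the Picard group of that fibre, a group of order at most $4$.

Let $x$ lie in the kernel. Then $L_x$ is represented by a vertical divisor $Z$. The divisor $2Z-\sum x_iN_i$ is principal and vertical, so it is an integral combination of fibres. In each fibre the component meeting $E$ has multiplicity one and is not one of the $N_i$. Hence every fibre occurs with an even coefficient, and all $x_i$ are even. So $x=0$, and the claim follows.

Now \eqref{count} gives $n\le e+2+w$, and \eqref{budget} gives $7n\le13e+2$. This proves Theorem \ref{slope}.

\end{document}
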